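# A short proof of the characterization of minimal curves in $\mathbf P^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Strano's theorem that a space curve is minimal in its biliaison class if and only if it has no descending elementary biliaison. The argument also describes the minimal curves through their equations and their dualizing sheaf. The description in Strano's 2002 preprint omits one case. We supply this case and show by an example that it occurs.

**0. Introduction.** Fix an algebraically closed field $\mathbf k$ and put $R=\mathbf k[x_0,\dots,x_3]$. A *curve* is a nonempty locally Cohen–Macaulay closed subscheme $C\subset\mathbf P^3$ of pure dimension one. We write $I=I_C$ for its saturated ideal, $M(C)=H^1_*(\mathcal J_C)$ for its Rao module, and
$$s(C)=\min\{n\mid I_n\neq0\},\qquad e(C)=\max\{n\mid H^1(\mathcal O_C(n))\ne0\},\qquad W_s=H^0(\omega_C(3-s)).$$

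In [R] Rao showed that $M(C)$, taken up to shift, determines the biliaison class of $C$. In [LR] Lazarsfeld and Rao found the sufficient condition $s(C)\ge e(C)+4$ for minimality. The structure of an arbitrary class was described in [MDP] and [BBM]. In [St, Theorem 1] Strano states that the minimal curves are those without descending elementary biliaisons. He also states that, lines apart, they are the curves satisfying the following condition for all $s(C)\le s\le e(C)+3$:

$(*)_s$ *some form $H$ of degree $<s$ divides every $Q\in I_s$, and $H\cdot W_s=0$.*

This last condition is sufficient, but **it is not necessary**: Section 3 contains a smooth counterexample. One has to allow a second possibility:

$(**)_s$ *some irreducible form $P$ divides every $Q\in I_s$, and $(Q/P)\cdot W_s=0$ for every $Q\in I_s$.*

We prove the theorem with this correction. The equivalence of minimality with the absence of descending biliaisons, and the sufficiency of Strano's condition, are obtained exactly as he states them. All references to [St] are to the arXiv text. We have not seen the journal version, which may differ on this point.

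The proof in [St] studies kernels of maps to $\mathcal O_Q(-1)$, passes to a residual curve, and ends with five propositions and a Hilbert–Burch computation. Two ranges of degrees are left to [LR]. The simplest later proof we know is Hartshorne's [Ha, 2.4–2.8]. It works on more general ambient schemes, but gives only the statement on descending biliaisons. He finds a section by a dimension count on an incidence variety and moves the remaining sections into general position. He then recovers the biliaison from a rank two sheaf, keeping track of depth conditions on each quotient.

We need none of these steps. Necessity comes from one link and unique factorization. Sufficiency comes from one lifting and a count of ranks, and it includes the criterion of Lazarsfeld and Rao.

Several ideas are borrowed. The annihilation statement in Proposition 1 is due to Martin-Deschamps [MD, 1.11], as is the use of finite unions of subspaces; we reprove it directly. The use of an annihilator of $W_s$ to split an extension comes from [St, Proposition 3]. The comparison of two resolutions goes back to [LR]. Testing ranks both generically and along surfaces, at the first degree where the resolutions disagree, follows [MDP] and [Ha, 2.6, 2.8].

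Section 1 contains the statement of the theorem and the proof of necessity, and Section 2 the proof of sufficiency. Section 3 gives the consequence for the structure of a biliaison class, and the counterexample.

Our terminology is that of [MDP]. Two successive links by complete intersections $(Q,S)$ and $(Q,T)$ form an *elementary biliaison* of height $h=\deg T-\deg S$. It is *descending* if $h<0$ and *ascending* if $h>0$. It adds $h\deg Q$ to the degree and replaces $M(C)$ by $M(C)(-h)$. A non-ACM curve $C$ is *minimal* if every curve in its class has Rao module $M(C)(-d)$ with $d\geq0$. As in [St], the minimal ACM curves are by convention the lines.

We use three standard facts.

**(A)** *Duality.* We have $\operatorname{Hom}_R(I,R)=R$ and $\operatorname{Ext}^1_R(I,R)\cong H^0_*(\omega_C)(4)$. A linear form vanishing on no component of $C$ is a nonzerodivisor on $H^0_*(\omega_C)$. Hence $W_s\ne0$ exactly when $s\le e(C)+3$, and a form which kills $W_s$ kills $W_{s'}$ for all $s'\ge s$.

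**(B)** *Linkage* [PS]. Let $Q,S\in I$ be coprime forms of degrees $s,t$, with $(Q,S)\neq I$. Then $(Q,S):I$ is the ideal of a curve $D$, we have $(Q,S):I_D=I$, and
$$I_D/(Q,S)\cong H^0_*(\omega_C)(4-s-t).$$

**(C)** *The easy half of Rao's theorem* (see [LR], or [Ha, 1.5 and 2.2]). If $C'$ is in the class of $C$, there are an integer $d$ and exact sequences of finitely generated graded modules
$$0\to A\to N\to I_C\to0,\qquad 0\to B\to N\to I_{C'}(d)\to0,$$
with $A$ and $B$ free.

We also use that a $\mathbf k$-vector space is not a finite union of proper subspaces.

**1.** We begin with the full statement.

**Theorem 1.** *The following conditions on a curve $C\subset\mathbf P^3$ are equivalent.*

1) *$C$ is minimal.*
2) *$C$ has no descending elementary biliaison.*
3) *One of the following mutually exclusive cases occurs:*
   - a) *$C$ is a line;*
   - b) *$s(C)\ge e(C)+4$;*
   - c) *$s(C)\le e(C)+3$, and for each $s$ with $s(C)\le s\le e(C)+3$ at least one of $(*)_s$, $(**)_s$ holds.*

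*Proof.* In case c) a form $H$ as in $(*)_s$ has positive degree, because $W_s\ne0$. A line has $s(C)=e(C)+3=1$, and its linear equations have no common factor. So the three cases exclude each other.

The implication 1) ⇒ 2) follows from the effect of an elementary biliaison on the Rao module or, for a line, on the degree. The remainder of this section proves 2) ⇒ 3).

Assume that $C$ satisfies 2) and is not a line. Fix $s\ge s(C)$, and let $\mathfrak a\subseteq R$ be the annihilator of $W_s$. Given a nonzero $Q\in I_s$, choose a form $S\in I$ prime to $Q$ with $(Q,S)\ne I$. Let $t=\deg S$ and let $D$ be the linked curve. By (B), for every form $F$,
$$F\in\mathfrak a\iff F\cdot(I_D)_{t-1}\subseteq(Q,S).\tag{1}$$

**Proposition 1.** *Some irreducible factor $P$ of $Q$ divides all the forms in $(I_D)_{t-1}$. In particular $Q\in P\mathfrak a$.*

*Proof of Proposition 1.* Suppose that some $T\in(I_D)_{t-1}$ is prime to $Q$. If $I_D\neq(Q,T)$, the links $(Q,S)$ and $(Q,T)$ form a biliaison of height $-1$. If $I_D=(Q,T)$, then $S\equiv\ell T \pmod Q$ for a linear form $\ell$, and
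$$I=(Q,\ell T):T=(Q,\ell).$$
Then $C$ is a plane curve of degree $s\ge2$, and a biliaison of height $1-s$ on its plane takes it to a line. Both cases contradict 2).

So each element of $(I_D)_{t-1}$ is a multiple of one of the finitely many irreducible factors of $Q$. Therefore one factor $P$ divides them all, and $Q/P\in\mathfrak a$ by (1). ∎

**Proposition 2.** *At least one of $(*)_s$, $(**)_s$ holds.*

*Proof of Proposition 2.* Keep $Q,S,D$ fixed. Write $Q=HK$, where $K$ is the greatest common divisor of $Q$ and the forms in $(I_D)_{t-1}$. Then $H\in\mathfrak a$ by (1), and $\deg H<s$ by Proposition 1. We claim that
$$I_s\subseteq (H)\ \cup\ \bigcup_{P\mid Q}P\mathfrak a,\tag{2}$$
where $P$ runs over the irreducible factors of $Q$. This suffices, since $I_s$ then lies in one of these finitely many ideals. The inclusion $I_s\subseteq(H)$ gives $(*)_s$, and $I_s\subseteq P\mathfrak a$ is $(**)_s$.

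Let $Q'\in I_s$ be a form not divisible by $H$. Then $Q\nmid Q'K$, so $Q\nmid Q'T$ for some $T\in(I_D)_{t-1}$. Since $Q'T\in(Q,S)$, there is a *nonzero* form $V$ of degree $s-1$ with
$$Q'T\equiv VS\pmod Q.$$

For $\lambda\in\mathbf k$, Proposition 1 applied to the nonzero form $Q'+\lambda Q$ gives $Q'+\lambda Q=P_\lambda F_\lambda$, with $P_\lambda$ irreducible and $F_\lambda\in\mathfrak a$. By (1) we have $F_\lambda T\equiv V_\lambda S\pmod Q$ for a form $V_\lambda$ of degree $\deg F_\lambda-1$. Multiplying by $P_\lambda$, we see that $Q$ divides $(V-P_\lambda V_\lambda)S$. As $S$ is prime to $Q$ and the other factor has degree $s-1$, we get
$$V=P_\lambda V_\lambda .$$

Up to scalars $V$ has finitely many irreducible factors, so the same $P$ occurs for two values of $\lambda$. The ideal $P\mathfrak a$ then contains both $Q$ and $Q'$. This proves (2). ∎

Proposition 2 holds for every $s\ge s(C)$, so $C$ is of type b) or c).

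**2.** We now prove 3) ⇒ 1). A line is minimal by convention, so let $C$ be of type b) or c). For $s\ge e(C)+4$ we have $W_s=0$ and may take $H=1$. Thus *for every $s\ge s(C)$ one of $(*)_s$, $(**)_s$ holds.*

**Proposition 3.** *Let $0\to L\to E\xrightarrow{\ \tau\ }I\to0$ be an exact sequence of graded modules, where $L=\bigoplus R(-c_i)$ is a finite sum with all $c_i>s$. Let $H$ be a nonzero form killing $W_s$. Then there is a homomorphism $\sigma:I\to E$ such that, whenever $v\in E_s$ and $\tau(v)=KH$,*
$$Fv=K\sigma(F)\quad\text{for all }F\in I.$$

*Proof of Proposition 3.* By (A), the class of the extension lies in $\operatorname{Ext}^1_R(I,L)_0=\bigoplus W_{c_i-1}$ and is killed by $H$. The exact sequence
$$\operatorname{Hom}_R(I,E)\to\operatorname{Hom}_R(I,I)\to\operatorname{Ext}^1_R(I,L)$$
therefore gives a map $\sigma$, homogeneous of degree $\deg H$, with $\tau\sigma=H\cdot\mathrm{id}_I$. The map $F\mapsto Fv-K\sigma(F)$ has degree $s$ and takes values in $L$. It is zero, because $\operatorname{Hom}_R(I,L)_s=L_s=0$. ∎

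**Proposition 4.** *Let $0\to A\to N\to I\to0$ be an exact sequence of graded modules, and let $B\subset N$ be a graded submodule with $N/B$ torsion free. Suppose that*
$$A=\bigoplus_{i=1}^nR(-a_i),\quad a_1\le\dots\le a_n,\qquad B=\bigoplus_{i=1}^nR(-b_i),\quad b_1\le\dots\le b_n.$$
*Then $a_i\le b_i$ for all $i$.*

*Proof of Proposition 4.* Suppose not. Let $r$ be the first index with $b_r<a_r$, and put $s=b_r$. Let $A'$ be the sum of the first $r-1$ summands of $A$. Let $B'$ be the sum of the first $r$ summands of $B$, with basis $f_1,\dots,f_r$. The module $N/B'$ is torsion free, since $N/B$ and $B/B'$ are. Put $E=N/A'$. Proposition 3 applies to
$$0\to A/A'\to E\xrightarrow{\ \tau\ } I\to0,$$
and $\tau$ maps $E_s$ bijectively onto $I_s$.

We first show that for every irreducible form $P$ and every form $F$ not divisible by $P$,
$$F\cdot E_s\not\subseteq PE.\tag{3}$$
Since $N/B'$ is torsion free, $B'\cap PN=PB'$. Choose a linear form $\ell$ not divisible by $P$. Then the $r$ elements $F\ell^{\,s-b_j}f_j$ of $F\cdot N_s$ are linearly independent in $N/PN$ over the domain $R/(P)$. They cannot all lie in the image of $A'$, which has $r-1$ generators. This proves (3).

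In particular $E_s\ne0$, so $s\ge s(C)$.

Suppose that $(**)_s$ holds, and choose a form $F\in I$ not divisible by $P$. For each nonzero $v\in E_s$, Proposition 3 with $H=\tau(v)/P$ and $K=P$ gives $Fv\in PE$. This contradicts (3), so $(**)_s$ fails.

Hence $(*)_s$ holds, with some form $H$. Fix a nonzero $F\in I$. Proposition 3 gives $F\cdot E_s\subseteq R\,\sigma(F)$, so $E_s$ generates a module of rank at most one, and $N_s$ generates a module of rank at most $r$. Let $N'\subseteq N$ be generated by all elements of degree $\le s$. It also has rank at most $r$, since a power of a linear form carries each generator into $N_s$. But $N'$ contains $B'$, which has rank $r$, and $N/B'$ is torsion free. So $N'=B'$.

It follows that $I_s\cong B'_s/A'_s$. Since $a_i\le b_i$ for $i<r$,
$$\dim I_s=1+\sum_{i<r}\bigl(\dim R_{s-b_i}-\dim R_{s-a_i}\bigr)\le1.$$
Thus $I_s$ is spanned by a single form $Q$. As $\deg H<s$, the form $Q/H$ has an irreducible factor $P$. Then $Q/P$ is a multiple of $H$ and kills $W_s$. So $(**)_s$ holds, a contradiction. ∎

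We can now finish the proof. The curve $C$ is not ACM. Otherwise $I$ would have a minimal free resolution $0\to A\to B\oplus R(-c)\to I\to0$ with $c>0$. First Chern classes would give $\sum a_i=\sum b_i+c$, against Proposition 4.

Let $C'$ be any curve in the class of $C$, and take the sequences in (C). First Chern classes and Proposition 4 give
$$d=\sum b_i-\sum a_i\ge0.$$
Moreover $M(C)\cong H^1_*(\widetilde N)\cong M(C')(d)$. Hence $C$ is minimal, and Theorem 1 is proved. ∎

**3.** A descending biliaison lowers the degree, so any sequence of them stops. By Theorem 1 it can be continued until a minimal curve is reached. Reversing the sequence gives Strano's form of the Lazarsfeld–Rao property.

**Theorem 2** [St]. *Each curve in $\mathbf P^3$ is the last term of a finite chain of ascending elementary biliaisons that starts at a minimal curve.*

It remains to show that the correction to 3) c) is needed.

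**Example.** Let $Y$ be a smooth complete intersection of two cubics $G_1,G_2$. Then $Y$ is irreducible and $\omega_Y=\mathcal O_Y(2)$. Let $P$ be the equation of a smooth quadric; it meets $Y$ in finitely many points. Let $Z$ be the union of six lines of one ruling which avoid these points, and put $C=Y\sqcup Z$.

A form of degree $\le5$ vanishing on $Z$ vanishes on every line of the other ruling, so it is divisible by $P$. Since $I_Y$ is prime and $P\notin I_Y$, we find
$$s(C)=5,\qquad I_5=\langle PG_1,\ PG_2\rangle .$$
Since $\omega_Z=\mathcal O_Z(-2)$, we have $e(C)=2$ and $W_5=H^0(\mathcal O_Y)$, whose annihilator is $I_Y$. Thus $s(C)=e(C)+3$, and only $s=5$ has to be considered.

The greatest common divisor of $I_5$ is $P$, which does not kill $W_5$. So $(*)_5$ fails, and $C$ belongs to none of the three types listed in [St, Theorem 1]. On the other hand $G_1$ and $G_2$ kill $W_5$. So $(**)_5$ holds, and $C$ is minimal by Theorem 1.

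One can also check directly that $C$ satisfies 2). Suppose that $(Q,S)$ and $(Q,T)$ form a biliaison of height $h<0$, and let $s=\deg Q\ge5$. Then $T\notin(Q,S)$, so by (B) it gives a nonzero section of $\omega_C(4-s+h)$. This forces $s=5$ and $h=-1$. Hence $Q=PG$ for a cubic $G\in I_Y$. As $G$ kills $W_5$, we have $GT=UQ+VS$ with $V$ of degree $2$. Since $G$ is prime to $S$, it divides $V$, so $V=0$. Then $T=UP$ is not prime to $Q$, a contradiction.

**Remark 1.** The step of [St] that fails is its Proposition 2. Applied to $PG_1$ and $PG_2$, it would say that the surfaces $G_1$ and $G_2$ coincide. In the notation used there, the proof infers a common factor of $H$ and $H'$ from $H'\mid ZH$ and $\deg Z<\deg H'$. This overlooks the possibility that the form $Z$ is zero.

**Remark 2.** Condition $(*)_s$ cannot be dropped either. Let $C$ be the disjoint union of a smooth conic $Y$, lying in a plane $H$, and a line $Z$. Then $s(C)=e(C)+3=2$ and $I_2=H\cdot(I_Z)_1$, and the annihilator of $W_2$ is $I_Y$. So $(*)_2$ holds and $(**)_2$ does not.
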